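\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Current algebras in two variables]{On the cohomology of current algebras in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cachazo-Douglas-Seiberg-Witten theorem describes the diagonal part of the cohomology of $\g[x,y]$ in terms of one class $S$. A conjecture going back to Feigin predicts that the derivatives of $S$ generate the whole cohomology. We disprove it for every simple $\g\ne\mathfrak{sl}_2$, by showing that they generate an exponentially small part. We then prove, for every simple $\g$, a constant term identity of Macdonald type: once instanton terms are added, the Euler characteristic of the cohomology becomes exactly the Hilbert series of the free algebra on the derivatives of $S$.
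\end{abstract}

\maketitle

\section{Feigin's conjecture}

Throughout, $\g$ is a complex simple Lie algebra of rank $r$ and dual Coxeter number $h$. The invariant form is scaled so that long roots have square length $2$. We study the relative cohomology algebra
$$
H=H^*(\g[x,y],\g,\C).
$$
Its cochains are the $\g$-invariant polynomials in the coefficients of an odd $\g$-valued series $c=\sum_{(a,b)\ne(0,0)}c_{ab}x^ay^b$, where $c_{ab}$ has cohomological degree $1$ and bidegree $(a,b)$. The translations $\partial_x,\partial_y$ act on $H$ by derivations. The coefficients of
$$
S(x,y)=(\partial_xc,\partial_yc)=\sum_{a,b\ge1}S_{ab}\,x^{a-1}y^{b-1}
$$
are $2$-cocycles. Up to scalars they are the derivatives of $S=S_{11}$.

The part of $H$ in which the cohomological degree equals the total degree $a+b$ is the classical chiral ring of pure $N=1$ gauge theory (see [EK]). Cachazo, Douglas, Seiberg and Witten conjectured that this ring is $\C[S]/(S^h)$. This is now a theorem. The classical types are treated in [CDSW,W] and type $G_2$ in [EK]. Generation by $S$ in all types is due to Kumar [Ku], and the remaining cases to Cederwall and Ferretti [CF].

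Much less is known about the rest of $H$, which is a sector of the semi-chiral ring of [BGK]. Feigin [F] proposed that the cohomology of a current algebra is generated by classes coming from cyclic homology (see also [FGT]). For the plane these classes are the $S_{ab}$, so his proposal takes the following form.

\begin{conjecture}\label{feigin}
The algebra $H$ coincides with the subalgebra $H_S$ generated by the elements $S_{ab}$.
\end{conjecture}

The closest recent results concern other coefficient rings. Khan [Kh] computed the cohomology of $\mathfrak{sl}_2[x,y]/(y^2)$ and found it to be generated by the expected classes. Chang [C] exhibits unexpected classes when three odd variables are added to $x,y$.

For a graded space $V=\oplus V_n$ define
$$
\gamma(V)=\frac1{\zeta(3)}\limsup_{\rho\to0+}\rho^2\log\sum_n\dim V_n\,e^{-\rho n}.
$$
Equivalently, $\limsup n^{-2/3}\log\dim V_n=3(\zeta(3)\gamma(V)/4)^{1/3}$. We grade $H$ by total degree. The polynomial algebra in the $S_{ab}$ has $\gamma=1$.

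\begin{theorem}\label{growth}
One has
$$
\tfrac18\dim\g\le\gamma(H)\le\tfrac34\dim\g,\qquad \gamma(H_S)\le 1-h^{-2}.
$$
Thus Conjecture \ref{feigin} is false for every $\g\ne\mathfrak{sl}_2$. Moreover, at least $\frac18\dim\g$ homogeneous elements are needed to generate $H$ under products and translations. If $\dim\g>8r$, then the odd part of $H$ alone has $\gamma\ge\frac18\dim\g$.
\end{theorem}

Our second result identifies the correction which restores the free answer at the level of Euler characteristics. Let $G_c$ be the compact adjoint group of $\g$. The bigraded Euler characteristic of $H$ and the Hilbert series of the polynomial algebra in the $S_{ab}$ are
$$
Z(q,t)=\int_{G_c}\prod_{(a,b)\ne(0,0)}\det(1-q^at^b\Ad g)\,dg,\qquad
P(q,t)=\prod_{a,b\ge1}\frac1{1-q^at^b}.
$$

Let $\alpha_0,\dots,\alpha_r$ be the simple roots of the untwisted affine algebra of $\g$, and let $\delta$ be the minimal imaginary root. Write $\alpha_i^\vee=d_i\alpha_i$, so that $d_i\in\{1,2,3\}$ and $d_0=1$. We work in the ring $\Q(q)[[e^{\alpha_0},\dots,e^{\alpha_r}]]$ and set $t=e^\delta$. The constant term $\CT$ of a series is the sum of its terms which are powers of $t$. With the usual notation $(z;q)_n=\prod_{0\le j<n}(1-q^jz)$, put
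$$
\Phi=\prod_{\alpha>0}(e^\alpha;q)_\infty^{\mult\alpha},
$$
the product being over the positive affine roots. This is the Euler characteristic of the cohomology of $\mathfrak n[x]\oplus y\g[x,y]$, where $\mathfrak n\subset\g$ is a maximal nilpotent subalgebra.

A {\it string} is a pair $s=(i,k)$ with $0\le i\le r$ and $k\ge1$. We say that it sits at the node $i$ and has length $k/d_i$. Following Kirillov and Reshetikhin (see [HKO]), set
$$
K_{(i,k),(j,l)}=(\alpha_i^\vee,\alpha_j^\vee)\min(k/d_i,\,l/d_j).
$$
This is a symmetric integer matrix with even diagonal. A {\it configuration} is a finitely supported family $m=(m_s)$ of nonnegative integers. Let $|m|=\sum m_s$, let $|m|_0$ be the number of strings of $m$ at the node $0$, and put
$$
\wt m=\sum km_{i,k}\alpha_i,\qquad c(m)=\tfrac12m^TKm,\qquad (q)_m=\prod_s(q;q)_{m_s}.
$$
Finally, define the {\it instanton series} $I(u)$ and the {\it corrected Euler characteristic} $Y(u)$ by
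$$
I(u)=\sum_m u^{|m|_0}\,\frac{q^{c(m)+|m|}}{(q)_m}\,e^{\wt m},\qquad Y(u)=\CT\big(\Phi\, I(u)\big).
$$

\begin{theorem}\label{mac}
For every simple $\g$ the following identities hold.

(i) $\displaystyle\sum_m\frac{q^{c(m)}}{(q)_m}\,e^{\wt m}=\prod_{n\ge1}(t^n;q)_\infty^{-1}\prod_{\alpha>0}(qe^\alpha;q)_\infty^{-\mult\alpha}$.

(ii) $Y(0)=Z(q,t)$ and $Y(1)=P(q,t)$.

(iii) Put $u_s=u$ for strings at the node $0$, and $u_s=1$ otherwise. Then
$$
Y(u)=P\sum_{m:\ \wt m\in\Z\delta}e^{\wt m}\,q^{c(m)+|m|}\prod_s\frac{u_s^{m_s}\,(u_s^{-1}q^{-(Km)_s};q)_{m_s}}{(q;q)_{m_s}}.
$$
\end{theorem}

The main statement is (ii). Part (iii) at $u=0$ is a closed formula for the Euler characteristic of $H$. For simply laced $\g$, part (i) is Hua's formula [H] for an affine quiver, which Muthiah and Weekes [MW] have related to limits of zastava spaces. Our proof does not use quivers and covers all types.

{\bf Remark 1.} Let us explain the word ``instanton''; nothing in this remark is used in the proofs. For simply laced $\g$, collecting the terms with $\sum m_{i,k}\alpha_i=\beta=\sum\beta_i\alpha_i$ gives
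$$
I(u)=\sum_\beta u^{\beta_0}q^{(\beta,\beta)/2+\sum\beta_i}e^\beta J_\beta,
$$
where $J_\beta$ is the solution of the fermionic recursion studied in [BF]. For $\mathfrak{sl}_N$ it is shown there that $J_\beta$ is the character of the ring of functions on an Uhlenbeck space of parabolic bundles with instanton number $\beta_0$. A similar interpretation is expected in all types (cf.\ [NW]). For $\mathfrak{sl}_2$, part (iii) gives
$$
Y(u)/P=1+(u-1)\frac{q^2t^2}{1-q}+O(t^3).
$$
So the classes $\partial_x^aS^2$, which vanish in $H$, are restored by one instanton, in agreement with the role of instantons in [W]. We expect that (ii) reflects a spectral sequence which starts from $H$ and the instanton terms and converges to $\C[S_{ab}]$. We do not prove this, and we do not determine the individual cohomology groups.

{\bf Remark 2.} For $\mathfrak{sl}_2$ we do not decide Conjecture \ref{feigin}. However, even in this case $H$ is not the quotient of $\C[S_{ab}]$ by the derivatives of $S^2$. The degree $2n$ part of this quotient is dual to the space of symmetric polynomials in $n$ points of the plane which vanish when two points coincide, with bidegree shifted by $(n,n)$. In bidegree $(5,5)$ this space has dimension $1$ for $n=1$ and $7$ for $n=2$, and for $n=3$ it contains the squared area of a triangle. So the total is at least $9$. On the other hand, expanding $Z$ with the Jacobi triple product shows that the coefficient of $q^5t^5$ is $1+8+6-7+0=8$. Here the $j$-th summand collects the terms with $j$ factors of positive $y$-degree.

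\section{Proofs}

Theorem \ref{growth} is proved by evaluating $Z(q,q)$ at a complex value of $q$ for which the integrand concentrates at the identity. The idea of using such values comes from the study of black hole entropy through the superconformal index [CKK]. Theorem \ref{mac} rests on the observation that the product of two sums over configurations, one in $q$ and one in $q^{-1}$, can be summed string by string, and that in the case at hand the longest string contributes zero.

\subsection{Proof of Theorem \ref{growth}}

Put $D=\dim\g$.

\begin{lemma}\label{asym}
Let $q=e^{-\varepsilon}$, where $\varepsilon=(1+i\sqrt3)\rho$ and $\rho\to0+$. Then
$$
\log|Z(q,q)|=\frac{\zeta(3)D}{8\rho^2}+O(\rho^{-1}).
$$
\end{lemma}

\begin{proof}
We have $Z(q,q)=\int_{G_c}\phi(g)\,dg$, where
$$
\phi(g)=\exp\Big(-\sum_{k\ge1}\frac{a_k}k\Tr\Ad g^k\Big),\qquad a_k=(1-q^k)^{-2}-1.
$$
Let $\omega=e^{-2\pi i/3}$. Then $\varepsilon^{-2}=\omega/4\rho^2$ has real part $-1/8\rho^2$. For $k\rho\le1$,
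\begin{equation}\label{ak}
a_k=\frac{\omega}{4k^2\rho^2}+O\Big(\frac1{k\rho}\Big).
\end{equation}
Hence there is $\eta\in(0,1]$ such that $\mathrm{Re}\,a_k\le-1/9k^2\rho^2$ for $k\rho\le\eta$. For $k\rho\ge\eta$ we have $a_k=O(e^{-k\rho})$. These estimates give
$$
\log|\phi(1)|=\frac{\zeta(3)D}{8\rho^2}+O(\rho^{-1}).
$$
It remains to estimate the integral of
$$
\phi(g)/\phi(1)=\exp\sum_k\frac{a_k}k\,\psi(g^k),\qquad \psi(g)=D-\Tr\Ad g.
$$

The function $\psi$ is real, bounded, and positive away from $1$. On the Lie algebra of $G_c$ put $|w|^2=-\frac12\Tr(\mathrm{ad}\,w)^2$. Then $\psi(\exp w)\le|w|^2$ for all $w$. For $|w|\le1$ we also have $\psi(\exp w)\ge\frac12|w|^2$ and $\psi(\exp w)=|w|^2+O(|w|^4)$.

Let $L=\log(1/\rho)$, and substitute $g=\exp w$, $w=\rho L^{-1/2}v$. Fix $v$. By \eqref{ak}, the terms with $k\le1/\rho$ contribute $\frac\omega4|v|^2+O(1/L)$ to the exponent. The other terms contribute $O\big(\sum_k e^{-k\rho}k\rho^2/L\big)=O(1/L)$. So $\phi(g)/\phi(1)$ tends to $e^{\omega|v|^2/4}$.

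Next, since $\sum_{k>\eta/\rho}|a_k|/k$ is bounded, there is a constant $C$ such that
$$
|\phi(g)/\phi(1)|\le C\exp\Big(-\frac1{9\rho^2}\sum_{k\le\eta/\rho}\frac{\psi(g^k)}{k^3}\Big)
$$
for all $g$. If $|w|\le\rho^{1/2}$, the terms with $k\le\rho^{-1/2}$ make the sum at least $\frac14L|w|^2$, so the right side is at most $Ce^{-|v|^2/36}$. Outside this neighborhood of $1$, the value $\psi(g)$ is at least a fixed positive multiple of $\rho$. There the term $k=1$ makes the right side exponentially small in $1/\rho$. By dominated convergence,
$$
Z(q,q)/\phi(1)\sim C'(\rho L^{-1/2})^D\int e^{\omega|v|^2/4}\,dv
$$
with $C'>0$. The Gaussian integral converges and is nonzero, because $\mathrm{Re}\,\omega<0$. The lemma follows.
\end{proof}

Since $|q|=e^{-\rho}$, we have $\sum\dim H_n\,e^{-\rho n}\ge|Z(q,q)|$. So the lemma gives $\gamma(H)\ge D/8$.

A free supercommutative algebra with $n+O(1)$ generators in each degree $n$ has $\gamma=1$ if the generators are even, and $\gamma=3/4$ if they are odd. Applied to the cochains, this gives $\gamma(H)\le3D/4$. It also shows that an algebra generated by the derivatives of $k$ homogeneous elements has $\gamma\le k$.

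Now consider $H_S$. Differentiating the relation $S^h=0$, we see that all coefficients of $S(x,y)^h$ vanish in $H$. The coefficient of bidegree $(ha,hb)$ is $S_{ab}^h$ plus a combination of monomials $\prod_jS_{a_jb_j}$ with $\sum_j(a_j^2+b_j^2)>h(a^2+b^2)$. Each bidegree contains finitely many monomials. So by descending induction on $\sum_j(a_j^2+b_j^2)$, the monomials with all exponents less than $h$ span $H_S$. Their generating series is $P(q,t)/P(q^h,t^h)$, whence $\gamma(H_S)\le1-h^{-2}$. For $\g\ne\mathfrak{sl}_2$ we have $D\ge8$, so $H_S\ne H$.

Finally, $\Tr\Ad g\ge-r$ on $G_c$ by a theorem of Serre [S], and the numbers $a_k$ are positive for real $q\in(0,1)$. Therefore
$$
0<Z(e^{-\rho},e^{-\rho})\le\exp\big(r\zeta(3)\rho^{-2}+O(\rho^{-1})\big).
$$
For $q$ as in the lemma,
$$
|Z(q,q)|\le\sum\dim H_n\,e^{-\rho n}=Z(e^{-\rho},e^{-\rho})+2\sum\dim H^{\rm odd}_n\,e^{-\rho n}.
$$
If $D>8r$, the first term on the right is negligible. This proves the last assertion.

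\subsection{Two lemmas}

For $v=(v_0,\dots,v_r)$ write $v^m=\prod v_i^{m_{i,k}}$, and put
$$
F(q;v)=\sum_m\frac{q^{c(m)}v^m}{(q)_m}\,e^{\wt m},\qquad F(q)=F(q;1,\dots,1).
$$
Thus $I(u)=F(q;uq,q,\dots,q)$. The first lemma is a form of an identity that Mozgovoy [M] used to compare fermionic sums with quiver varieties.

\begin{lemma}\label{conv}
One has
$$
F(q;v)\,F(q^{-1};v')=\sum_me^{\wt m}q^{c(m)}v^m\prod_{s=(i,k)}\frac{(q^{1-(Km)_s}v_i'/v_i;\,q)_{m_s}}{(q;q)_{m_s}}.
$$
If $s=(i,k)$ has maximal length among the strings of $m$, then
$$
(Km)_s=(\alpha_i^\vee,\wt m).
$$
\end{lemma}

\begin{proof}
Group the products of terms according to the sum $m=m'+m''$ of the two configurations. The exponent $c(m')-c(m'')=m^TKm'-c(m)$ is linear in $m'$. So the sum over $m'$ is $q^{-c(m)}$ times a product over strings. With $\xi=v_iq^{(Km)_s}$ and $n=m_s$, the factor of $s$ is
$$
\sum_{a+b=n}\frac{\xi^a}{(q;q)_a}\,\frac{(v_i')^b}{(q^{-1};q^{-1})_b}
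=[z^n]\,\frac{(qv_i'z;q)_\infty}{(\xi z;q)_\infty}
=\xi^n\,\frac{(qv_i'/\xi;q)_n}{(q;q)_n},
$$
by the $q$-binomial theorem. The powers $\xi^n$ multiply to $v^mq^{2c(m)}$, which proves the formula. For a longest string $(i,k)$ and any string $(j,l)$ of $m$, we have $K_{(i,k),(j,l)}=(\alpha_i^\vee,l\alpha_j)$. This gives the second statement.
\end{proof}

Take $v=(q,\dots,q)$ and $v'=(1,\dots,1)$. If $m\ne0$ and $\wt m\in\Z\delta$, then a longest string $s$ of $m$ has $(Km)_s=0$, and it contributes the factor $(1;q)_{m_s}=0$. Hence
\begin{equation}\label{key}
\CT\big(I(1)\,F(q^{-1})\big)=1.
\end{equation}

For a dominant integral weight $\nu$ put $\nu_i=(\alpha_i^\vee,\nu)$ and $q^{\pm\nu}=(q^{\pm\nu_i})_i$.

\begin{lemma}\label{refl}
Expand $e^{-\nu}(qe^{\alpha_i};q)_\infty F(q;q^{-\nu})$ as a sum of components homogeneous in the variables $e^{\alpha_j}$, $j\ne i$. Each component is a finite sum, invariant under the simple reflection $s_i$.
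\end{lemma}

\begin{proof}
Fix the strings at the nodes $j\ne i$, and let $\beta$ be their total weight. Let $c_{ij}=(\alpha_i^\vee,\alpha_j)$. For $j\ne i$ with $c_{ij}\ne0$,
$$
-K_{(i,k),(j,l)}=\min(|c_{ji}|k,\,|c_{ij}|l)=\sum_a\min(k,\lambda_a),
$$
where the $\lambda_a\ge0$ are $|c_{ji}|$ integers which differ by at most $1$ and add up to $|c_{ij}|l$. Collect these integers over all the fixed strings, and add $\nu_i$ integers equal to $1$. We get a partition $\lambda$ of $n=(\alpha_i^\vee,\nu-\beta)$. With $z=e^{\alpha_i}$, the sum over the strings at the node $i$ is
$$
R_\lambda(z)=\sum_{m_1,m_2,\dots}\frac{q^{\sum_{k,l}\min(k,l)m_km_l-\sum_{k,a}\min(k,\lambda_a)m_k}}{\prod_k(q;q)_{m_k}}\,z^{\sum km_k}.
$$
Since $s_i(\beta-\nu+b\alpha_i)=\beta-\nu+(n-b)\alpha_i$, we must show that $G(z)=(qz;q)_\infty R_\lambda(z)$ is a polynomial with $z^nG(1/z)=G(z)$.

The coefficients of $G$ are rational in $q$, so we may assume that $q=1/p$ with $p$ prime. We then argue as in Cohen and Lenstra [CL]. Let $A$ be an abelian $p$-group of type $\lambda$, and let $\ell$ denote the length. By the standard formulas for $|\Aut M|$ and $|\Hom(M,A)|$,
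$$
R_\lambda(z)=\sum_M\frac{|\Hom(M,A)|}{|\Aut M|}\,z^{\ell(M)},
$$
where $M$ runs over the isomorphism classes of finite abelian $p$-groups. Sort the homomorphisms by their image $A'$ and the isomorphism class of their kernel $M'$. Such a pair contributes
$$
\frac{|\mathrm{Ext}^1(A',M')|}{|\Hom(A',M')|\,|\Aut M'|}\,z^{\ell(A')+\ell(M')}=\frac{z^{\ell(A')+\ell(M')}}{|\Aut M'|}.
$$
Hall's formula states that $\sum_{M'}z^{\ell(M')}/|\Aut M'|=1/(qz;q)_\infty$. Therefore $G(z)=\sum_{A'\subset A}z^{\ell(A')}$. This polynomial has the required symmetry because $A$ is self-dual.
\end{proof}

\subsection{Proof of Theorem \ref{mac}(i)}

Let $F_{\rm re}(q)=\prod(qe^\alpha;q)_\infty^{-1}$, the product being over the positive real roots. The reflection $s_i$ permutes the positive real roots other than $\alpha_i$. So by Lemma \ref{refl} with $\nu=0$, the series $\log(F/F_{\rm re})$ is invariant under all $s_i$.

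Let $\beta$ have minimal height in a Weyl group orbit contained in the support of this series. Then $(\alpha_i^\vee,\beta)\le0$ for all $i$. Since $(\delta,\beta)=0$, all these numbers vanish, and $\beta\in\Z\delta$. Thus
$$
F(q)=F_{\rm re}(q)\,\mu(q,t)
$$
for some series $\mu$, which we must find.

We use the plethystic exponential $\Exp f=\exp\sum_{k\ge1}f_k/k$, where $f_k$ is obtained from $f$ by raising all variables, including $q$, to the $k$-th power. It commutes with the substitution $q\mapsto q^{-1}$. Both $\Exp$ and its inverse preserve the property that all coefficients are regular at $q=0$, and on such series they commute with setting $q=0$.

We need the admissibility theorem of Kontsevich and Soibelman [KS, Section 6.1] in the following case. If $B$ is a symmetric integer matrix with even diagonal, then
$$
\sum_m\frac{q^{m^TBm/2}}{(q)_m}\,z^m=\Exp\frac f{1-q},\qquad f\in\Z[q^{\pm1}][[z]].
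$$
Each coefficient of $F$ involves finitely many strings, so this applies to $F$. The series $F_{\rm re}$ is visibly of the same form. Hence
$$
\mu=\Exp\sum_{n\ge1}\frac{b_n(q)}{1-q}\,t^n,\qquad b_n\in\Z[q^{\pm1}].
$$

First we study $\mu$ at $q=0$. For a configuration $m$, let $\beta(\tau)$ be the sum of the coroots $\alpha_i^\vee$ over its strings of length at least $\tau$, counted with multiplicity. Then
$$
c(m)=\tfrac12\int_0^\infty(\beta(\tau),\beta(\tau))\,d\tau\ge0.
$$
Equality holds exactly when, for each $\tau$, the coroots of the strings of length $\tau$ add up to a multiple of $\delta$. The coefficient of $\alpha_0^\vee$ in $\delta$ is $1$, and $d_0=1$. So this multiple is an integer, and it can be nonzero only for integer $\tau$. Conversely, every positive integer is the length of a string at each node. Thus the configurations with $c(m)=0$ correspond to partitions, a part $\tau$ having weight $\tau\delta$. It follows that $F(q)$ and $I(1)$ are regular at $q=0$, with
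\begin{equation}\label{zero}
F(0)=(t;t)_\infty^{-1},\qquad I(1)|_{q=0}=1.
\end{equation}
Since $F_{\rm re}(0)=1$, each $b_n$ is a polynomial with $b_n(0)=1$.

Now we bound the degree of $b_n$. The substitution $q\mapsto q^{-1}$ takes $(qz;q)_\infty^{-1}$ to $(z;q)_\infty$. Therefore $F(q)F(q^{-1})=\Delta\,\kappa$, where $\Delta=\prod(1-e^\alpha)$ is the product over the positive real roots and
$$
\kappa=\mu(q,t)\mu(q^{-1},t)=\Exp\sum_n\frac{b_n(q)-qb_n(q^{-1})}{1-q}\,t^n.
$$
Since $\kappa$ is a series in $t$, identity \eqref{key} becomes
\begin{equation}\label{kappa}
\kappa^{-1}=\CT\big(\Delta\,I(1)/F(q)\big).
\end{equation}
The right side is regular at $q=0$. Hence so is $qb_n(q^{-1})$, which means that $b_n=1+b_n'q$ for some integer $b_n'$. Then $\kappa=\Exp\sum(1-b_n')t^n$.

By the Macdonald denominator identity, $\CT\Delta=(t;t)_\infty^{-r}$. Setting $q=0$ in \eqref{kappa} and using \eqref{zero}, we get $\kappa=(t;t)_\infty^{r-1}$. So $b_n'=r$ for all $n$, and
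$$
\mu=\prod_{n\ge1}(t^n;q)_\infty^{-1}(qt^n;q)_\infty^{-r}.
$$
The imaginary roots have multiplicity $r$, so this proves (i).

\subsection{Proof of Theorem \ref{mac}(ii),(iii)}

Replacing $q$ by $q^{-1}$ in (i) gives $F(q^{-1})=\Phi/P$. Hence
$$
Y(u)=P\cdot\CT\big(I(u)F(q^{-1})\big).
$$
Now (iii) follows from Lemma \ref{conv}, and $Y(1)=P$ follows from \eqref{key}.

It remains to show that $Y(0)=Z$. Let $R$ and $W$ be the root system and the Weyl group of $\g$. Denote by $\bar F$ the part of the sum $F$ which has no strings at the node $0$. Lemmas \ref{conv} and \ref{refl} hold for $\bar F$ with the same proofs. Setting $e^{\alpha_0}=0$ in (i), we get
$$
\bar F(q)=\prod_{\alpha\in R_+}(qe^\alpha;q)_\infty^{-1},\qquad \bar F(q^{-1})=\prod_{\alpha\in R_+}(e^\alpha;q)_\infty.
$$
So $\Phi=\bar F(q^{-1})\,\Phi_+$, where
$$
\Phi_+=\prod_{b\ge1}\Big((t^b;q)_\infty^r\prod_{\alpha\in R}(t^be^\alpha;q)_\infty\Big).
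$$
The coefficient of each power of $t$ in $\Phi_+$ is a $W$-invariant Laurent polynomial over $\Q(q)$. On such Laurent polynomials define two linear functionals:
$$
\Lambda(f)=\CT\big(f\,I(0)\,\bar F(q^{-1})\big),\qquad
\Lambda'(f)=\frac{(q;q)_\infty^r}{|W|}\CT\Big(f\prod_{\alpha\in R}(e^\alpha;q)_\infty\Big).
$$
Then $Y(0)=\Lambda(\Phi_+)$ by definition, and $Z=\Lambda'(\Phi_+)$ by the Weyl integration formula. We will show that $\Lambda=\Lambda'$ by comparing them on a basis.

For a dominant weight $\nu$ of $\g$ put
$$
p_\nu(q)=e^{-\nu}\bar F(q;q^{-\nu})/\bar F(q).
$$
By Lemma \ref{refl} this series is $W$-invariant. Its lowest term is $e^{-\nu}$, so it is a Laurent polynomial. The $p_\nu(q^{-1})$ therefore form a basis of the $W$-invariant Laurent polynomials.

We have
$$
\Lambda(p_\nu(q^{-1}))=\CT\big(e^{-\nu}\,\bar F(q;q,\dots,q)\,\bar F(q^{-1};q^\nu)\big).
$$
By Lemma \ref{conv}, this is a sum over the configurations with $\wt m=\nu$. If $m\ne0$, a longest string $s=(i,k)$ has $(Km)_s=\nu_i$, and it again contributes $(1;q)_{m_s}=0$. Thus $\Lambda(p_\nu(q^{-1}))$ equals $1$ for $\nu=0$ and $0$ otherwise.

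To evaluate $\Lambda'$, we identify $p_\nu$. Multiplying it by the Weyl denominator gives
$$
p_\nu(q)\prod_{\alpha\in R_+}(1-e^\alpha)=e^{-\nu}\bar F(q;q^{-\nu})\bar F(q^{-1}).
$$
Let $\chi_\lambda$ be the irreducible character with highest weight $\lambda$, and $\chi^*_\lambda$ its dual. By Lemma \ref{conv} and the Weyl character formula, $p_\nu(q)=\sum_\lambda N_{\nu\lambda}(q)\chi_\lambda^*$, where
$$
N_{\nu\lambda}(q)=\sum_{\wt m=\nu-\lambda}q^{c(m)-\sum\nu_im_{i,k}}\prod_{s=(i,k)}\frac{(q^{1+\nu_i-(Km)_s};q)_{m_s}}{(q;q)_{m_s}}.
$$
This is the unrestricted fermionic sum of [HKO] for a tensor product of fundamental modules. We now use three published results.
\begin{itemize}
\item The sum $N_{\nu\lambda}$ equals the restricted fermionic sum $M_{\nu\lambda}$ of [HKO]. This is proved in [DK] for simply laced $\g$ and in [L] in general.
\item For fundamental modules, $M_{\nu\lambda}$ equals the one-dimensional sum $X_{\nu\lambda}$ of the corresponding crystal [N].
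\item The generating function of these one-dimensional sums is the Macdonald polynomial $P_\nu(q,0)$ [LNS].
\end{itemize}
In our normalization they combine to give
$$
\sum_\lambda N_{\nu\lambda}(q^{-1})\chi_\lambda=P_\nu(q,0),
$$
where the polynomials $P_\nu(q,0)$ are orthogonal for the weight $\prod_{\alpha\in R}(e^\alpha;q)_\infty$ and $P_0(q,0)=1$. Hence $\Lambda'(p_\nu(q^{-1}))=0$ for $\nu\ne0$. Also $\Lambda'(1)=1$, by the Macdonald identity. So $\Lambda=\Lambda'$, and the theorem is proved.

\vskip .1in
\centerline{\bf References}
\vskip .05in

[BF] A. Braverman, M. Finkelberg, Semi-infinite Schubert varieties and quantum K-theory of flag manifolds, J. Amer. Math. Soc. 27 (2014).

[BGK] K. Budzik, D. Gaiotto, J. Kulp, B. Williams, J. Wu, M. Yu, Semi-chiral operators in 4d $N=1$ gauge theories, arXiv:2306.01039.

[C] C.-M. Chang, Super-Chevalley restriction and relative Lie algebra cohomology over the $2|3$ algebra, arXiv:2604.23549.

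[CDSW] F. Cachazo, M. Douglas, N. Seiberg, E. Witten, Chiral rings and anomalies in supersymmetric gauge theory, hep-th/0211170.

[CF] M. Cederwall, G. Ferretti, The chiral ring of $D=4$, $N=1$ SYM with exceptional gauge groups, Fortsch. Phys. 72 (2024).

[CKK] S. Choi, J. Kim, S. Kim, J. Nahmgoong, Large AdS black holes from QFT, arXiv:1810.12067.

[CL] H. Cohen, H. W. Lenstra, Heuristics on class groups of number fields, Lecture Notes in Math. 1068, Springer, 1984.

[DK] P. Di Francesco, R. Kedem, Quantum cluster algebras and fusion products, Int. Math. Res. Not. (2014).

[EK] P. Etingof, V. Kac, On the Cachazo-Douglas-Seiberg-Witten conjecture for simple Lie algebras, math/0305175.

[F] B. Feigin, On the cohomology of the Lie algebra of vector fields and of the current algebra, Selecta Math. Soviet. 7 (1988), 49--62.

[FGT] S. Fishel, I. Grojnowski, C. Teleman, The strong Macdonald conjecture and Hodge theory on the loop Grassmannian, Ann. of Math. 168 (2008).

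[H] J. Hua, Counting representations of quivers over finite fields, J. Algebra 226 (2000).

[HKO] G. Hatayama, A. Kuniba, M. Okado, T. Takagi, Y. Yamada, Remarks on fermionic formula, Contemp. Math. 248 (1999).

[Kh] A. Z. Khan, Lie algebra cohomology and Seiberg-Witten theory, arXiv:2611.29713.

[KS] M. Kontsevich, Y. Soibelman, Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson-Thomas invariants, Commun. Number Theory Phys. 5 (2011).

[Ku] S. Kumar, On the Cachazo-Douglas-Seiberg-Witten conjecture for simple Lie algebras, J. Amer. Math. Soc. 21 (2008).

[L] M. S. Lin, Quantum Q-systems and fermionic sums -- the non-simply laced case, Int. Math. Res. Not. (2021).

[LNS] C. Lenart, S. Naito, D. Sagaki, A. Schilling, M. Shimozono, A uniform model for Kirillov-Reshetikhin crystals II. Alcove model, path model, and $P=X$, Int. Math. Res. Not. (2017).

[M] S. Mozgovoy, Fermionic forms and quiver varieties, math/0610084.

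[MW] D. Muthiah, A. Weekes, Coulomb branches, quantized zastavas, Kac polynomials, and shuffle algebras, arXiv:2607.24711.

[N] K. Naoi, Weyl modules, Demazure modules and finite-dimensional representations of non-simply laced type, Adv. Math. 229 (2012).

[NW] H. Nakajima, A. Weekes, Coulomb branches of quiver gauge theories with symmetrizers, J. Eur. Math. Soc. 25 (2023).

[S] J.-P. Serre, On the values of the characters of compact Lie groups, Oberwolfach Reports 1 (2004).

[W] E. Witten, Chiral ring of Sp(N) and SO(N) supersymmetric gauge theory in four dimensions, hep-th/0302194.

\end{document}
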